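\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Tensor twisting and Heisenberg-limited spin squeezing in a multimode toroidal Bose-Einstein condensate with uniform nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a static circular lattice is enough to give a toroidal Bose-Einstein condensate (BEC) a twisting tensor of any shape, with no modulation of the scattering length. For a solvable lattice we obtain the tensor in closed form. Two-axis counter-twisting occurs at a depth of $0.72$ recoil energies, and a weak second lattice and a rotation complete the Lipkin-Meshkov-Glick (LMG) model. We then remove the two-mode approximation. For $N$ atoms in any fixed number of modes, with mean-field energy $\eps$ in units of the rotational energy of the ring, we prove that the squeezing parameter decays at the ideal rate down to order $1/N+\eps^2$. Heisenberg scaling thus holds for $\eps\lesssim N^{-1/2}$. The full many-body state follows a renormalized LMG Hamiltonian with an error of order $\eps\sqrt N$, and this order is sharp.
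\end{abstract}

\maketitle

\section{Introduction}

Spin squeezing lets an interferometer with $N$ atoms operate below the projection noise of independent particles \cite{Kitagawa,Wineland}. Kitagawa and Ueda identified two nonlinear mechanisms that produce it, one-axis twisting (OAT) and two-axis counter-twisting (TACT). The second squeezes exponentially fast and reaches the Heisenberg scaling $\xi^2\sim1/N$. Both mechanisms, as well as the Lipkin-Meshkov-Glick (LMG) model \cite{Lipkin}, belong to the family
\begin{equation}
H=\sum_k\omega_kJ_k+\sum_{kl}\chi_{kl}J_kJ_l ,
\label{general}
\end{equation}
where $J_{x,y,z}$ are collective spin operators and $\chi$ is the twisting tensor \cite{Tensor}.

Opatrn\'y, Kol\'a\v r, and Das \cite{OKD} proposed to realize this family with two counter-rotating modes of a toroidal BEC. Their scheme has two limitations. First, the scattering length has to be modulated along the ring by an optical Feshbach resonance. With their estimates, the resulting inelastic collisions give a lifetime of about 20~ms, while squeezing needs a time much longer than 20~ms. Without the modulation their scheme gives only the OAT tensor \cite{Kolar}. Second, the other modes of the ring are discarded after a comparison of energy scales. This does not establish Heisenberg scaling, which requires a spin variance of order one and can be spoiled by a few scattered atoms.

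TACT has since been observed with Floquet-driven molecules \cite{Miller} and in an optical cavity \cite{Luo}. Proposals for condensates use pulse sequences \cite{Liu2011}, or dipolar forces \cite{Kajtoch} and tensor light shifts \cite{Kazemiseresht} in spinor gases. Twisting by pair exchange in a Kerr medium has also been analyzed \cite{Yu}. These treatments keep one or two spatial modes. Multimode effects on OAT and twist-and-turn squeezing have been studied numerically and by Bogoliubov theory \cite{Sinatra,Johnsson,Liu2022}, and the two-mode approximation has been justified rigorously for the ground state in a double well \cite{Olgiati}.

Here we address both limitations. We modulate the mode functions with a static lattice and leave the interaction uniform, so that umklapp collisions reverse the circulation of pairs of atoms. Pair tunneling caused by the overlap of mode functions is known for double wells \cite{Zhu} and, closest to our setting, for degenerate Bloch states of a square lattice \cite{Shchesnovich}. Our contribution is an exactly solvable ring that produces every shape of twisting tensor, together with a proof, uniform in $N$, that Heisenberg-limited squeezing and LMG dynamics survive the coupling to the other modes. We know of no earlier proof of this kind for the orbital modes of a condensate.

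Section~\ref{derivation} derives the spin Hamiltonian. Squeezing is treated in Sec.~\ref{squeezing} and the LMG model in Sec.~\ref{lmg}. Sections~\ref{conditions} and \ref{preparation} cover the physical parameters, preparation, and detection, and Sec.~\ref{conclusion} concludes. The two theorems are proved in the Appendices.

\section{Derivation of the Hamiltonian}
\label{derivation}

Take $N$ bosons of mass $m$ on a ring of radius $R$, in a transverse ground state of rms widths $\sigma_R$ and $\sigma_z$. We measure energy in units of $\hbar^2/2mR^2$ and time in units of $2mR^2/\hbar$. In the frame of the lattice,
\begin{equation}
H=\sum_j\left[-\partial_{\varphi_j}^2+U(\varphi_j)+F_j\right]
+\frac{2\pi\eps}{N}\sum_{j<k}\delta(\varphi_j-\varphi_k),
\qquad \eps=\frac{Na_sR}{\pi\sigma_R\sigma_z}.
\label{full}
\end{equation}
The scattering length $a_s$ is constant, and positive unless stated otherwise. The term
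\begin{equation}
F=u_x\cos2q\varphi+u_y\sin2q\varphi-i\omega\partial_\varphi
\end{equation}
describes the weak Bragg lattice and the rotation used in Ref.~\cite{OKD}. The new element is the lattice
\begin{equation}
U(\varphi)=\frac{3q^2(1-b^2)}{\rho(\varphi)^2},\qquad
\rho(\varphi)=1+b\cos4q\varphi,\qquad 0\le b<1,
\label{lattice}
\end{equation}
of period $d=\pi/2q$. The number $q>0$ is an integer or a half-integer. The half-integer case describes a lattice with an additional steady rotation at $\hbar/2mR^2$. A gauge transformation turns this half quantum of flux into antiperiodic boundary conditions \cite{Nunnenkamp}. A bar denotes an average over $\varphi$, and wave functions are normalized by $\overline{|\psi|^2}=1$.

We find the relevant modes by the amplitude-phase method \cite{Milne}, in the spirit of other constructions of solvable periodic potentials \cite{Casperson}. Define a continuous phase $\theta$, with $\theta(0)=0$, by
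\begin{equation}
\zeta\equiv\sqrt{1+b}\,\cos2q\varphi+i\sqrt{1-b}\,\sin2q\varphi=\sqrt\rho\,e^{2i\theta}.
\end{equation}
The equation $\zeta''=-4q^2\zeta$ gives
\begin{equation}
\rho\theta'=q\sqrt{1-b^2},\qquad (\sqrt\rho)''/\sqrt\rho=4\theta'^2-4q^2 .
\end{equation}
Hence $U=3\theta'^2$, and the functions
\begin{equation}
\psi_\pm=\sqrt\rho\,e^{\pm i\theta}
\end{equation}
satisfy $-\psi_\pm''+U\psi_\pm=4q^2\psi_\pm$. Since $\theta(\varphi+d)=\theta(\varphi)+\pi/2$, they are orthogonal Bloch states with phases $\pm\pi/2$ per cell, and they obey the boundary conditions. The second band lies above $4q^2+\min U$, so both belong to the lowest band.

We call $\psi_\pm$ the doublet and all other eigenstates the outer modes. For $q=1/2$ the doublet is the ground level. The next level then lies above $9/4$, so the gap exceeds $5/4$ for every $b$.

Using $\psi_+^4=\rho\zeta^2$ and $\zeta^2=b+\cos4q\varphi+i\sqrt{1-b^2}\sin4q\varphi$, we find
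\begin{equation}
\overline{|\psi_\pm|^4}=1+\frac{b^2}{2},\qquad
\overline{\psi_\pm^4}=\frac{3b}{2},\qquad
\overline{\rho\,\psi_\pm^2}=0 .
\end{equation}
The last average vanishes because its integrand changes sign under translation by $d$. With mode operators $a_\pm$, the interaction within the doublet is
\begin{equation}
\frac{\eps}{2N}\Big(1+\frac{b^2}{2}\Big)\big[a_+^{\dag2}a_+^2+4a_+^\dag a_+a_-^\dag a_-+a_-^{\dag2}a_-^2\big]
+\frac{3b\eps}{4N}\big[a_+^{\dag2}a_-^2+a_-^{\dag2}a_+^2\big].
\end{equation}
Put $J_x+iJ_y=a_+^\dag a_-$ and $J_z=(a_+^\dag a_+-a_-^\dag a_-)/2$. The first square bracket is $-2J_z^2$ plus a function of the doublet population, and the second is $2(J_x^2-J_y^2)$. Adding the matrix elements of $F$ and dropping a constant, we obtain
\begin{equation}
H_2=\sum_k\omega_kJ_k-\chi_0J_z^2+\frac{\chi_1}{2}\left(J_x^2-J_y^2\right),
\qquad \chi_0=\frac{\eps}{N}\Big(1+\frac{b^2}{2}\Big),\qquad \chi_1=\frac{3b\eps}{N},
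\label{H2}
\end{equation}
where
\begin{equation}
\omega_x=2u_x\sqrt{1+b}\;\overline{\sqrt\rho\cos^22q\varphi},\qquad
\omega_y=2u_y\sqrt{1-b}\;\overline{\sqrt\rho\sin^22q\varphi},\qquad
\omega_z=2q\omega\sqrt{1-b^2}.
\label{fields}
\end{equation}
This is the spin Hamiltonian of Ref.~\cite{OKD}, now obtained with uniform interactions. Its coefficients are exact in the lattice depth. The phase of the modulation in that work corresponds here to the position of the lattice.

\section{Spin squeezing by OAT and TACT}
\label{squeezing}

\subsection{Twisting tensor}

In descending order, the eigenvalues of the tensor are $\chi_1/2$, $-\chi_1/2$, and $-\chi_0$. Up to rotations, a positive scale factor, and multiples of the unit matrix, a twisting tensor is determined by the ratio of its two eigenvalue spacings. Here this ratio is
\begin{equation}
\mathcal A=\frac{\chi_1}{\chi_0-\chi_1/2}=\frac{6b}{(1-b)(2-b)} .
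\label{ratio}
\end{equation}
It increases from $0$ to $\infty$ as $b$ goes from $0$ to $1$. Every shape with three distinct eigenvalues therefore occurs at exactly one depth. The two OAT tensors occur at $b=0$, for the two signs of $a_s$.

TACT requires $\mathcal A=1$, that is,
\begin{equation}
b=b_*=\frac{9-\sqrt{73}}{2}\approx0.228 .
\end{equation}
For $F=0$ we then have $H_2=\chi_1(J_x^2-J_z^2)$ up to a constant. The variance of a state polarized along $J_y$ initially decreases at the rate
\begin{equation}
\Gamma=N(\chi_0+\chi_1/2)=6b_*\eps ,
\end{equation}
which is the maximum rate for this tensor \cite{Tensor}. The required lattice is shallow. Its peak-to-peak depth is $12q^2b_*/(1-b_*^2)$, or $0.72$ times the lattice recoil energy $4q^2$.

The profile (\ref{lattice}) is convenient but not essential. For a sinusoidal lattice of the same period, $\chi_1/\chi_0=2\overline{\psi_+^4}/\overline{|\psi_+|^4}$ varies continuously with depth from $0$ to the tight-binding value $2$, and so covers the same range.

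\subsection{Squeezing in the presence of the outer modes}

We now return to the many-body Hamiltonian (\ref{full}). A one-dimensional contact model applies only below the transverse excitation energy. In both theorems below we accordingly restrict Eq.~(\ref{full}) to the eigenstates of $-\partial_\varphi^2+U$ below an arbitrary fixed cutoff above the doublet. No further approximation is made. Positive constants $c$ and $C$ may depend on $q$, $b$, and the cutoff, but never on $N$, $\eps$, or $t$.

The operators $J_k$ keep their definitions, so they count only atoms in the modes $\psi_\pm$. We use the metrological squeezing parameter \cite{Wineland}
\begin{equation}
\xi^2=\frac{N\min_\perp{\rm Var}\,J_\perp}{|\av{\mathbf J}|^2},
\end{equation}
with the minimum taken over directions perpendicular to $\av{\mathbf J}$. Since $N$ is the total atom number, $\xi^2$ includes the loss of contrast due to scattered atoms.

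\begin{theorem}
\label{thm1}
Let $b=b_*$ and $F=0$, and let the spin coherent state with $J_y=N/2$ evolve under $H$. There are constants $c,C>0$ such that, for all $N$ and $\eps>0$,
\begin{equation}
C^{-1}e^{-\Gamma t}\le\xi^2(t)\le Ce^{-\Gamma t}
\qquad\text{whenever}\qquad
0\le\Gamma t\le\ln\frac{c}{N^{-1}+\eps^2}.
\end{equation}
At the end of this interval, $\xi^2\le(C/c)(N^{-1}+\eps^2)$.
\end{theorem}

The proof is in Appendix~\ref{appB}. At fixed small $\eps$, the squeezing parameter reaches order $\eps^2$ however large $N$ is. For $\eps\le N^{-1/2}$ it reaches order $1/N$, the best scaling allowed by the uncertainty relation.

\section{The LMG model and its accuracy}
\label{lmg}

For $u_x=u_y=0$, Eq.~(\ref{H2}) is, up to a constant, the LMG Hamiltonian
\begin{equation}
H_{\rm LMG}=\Omega J_z+W(J_x^2+J_y^2)+V(J_x^2-J_y^2),
\end{equation}
with $\Omega=\omega_z$, $W=\chi_0$, and $V=\chi_1/2$. By Eq.~(\ref{fields}), the linear term can instead point in any direction relative to the principal axes. Together with Eq.~(\ref{ratio}), this gives every ratio $\Omega:W:V$ after a relabeling of the axes, and hence all regions of the LMG phase diagram \cite{Ribeiro}.

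A simulator of this model should work for arbitrary initial states. The next theorem gives its accuracy.

\begin{theorem}
\label{thm2}
Let $0\le b<1$ and $|u_x|,|u_y|,|\omega|\le C_0\eps$, and put $\eta=\eps\sqrt N$. There are constants $c,C>0$, which may also depend on $C_0$, such that the following holds for $\eta\le c$.

(a) There is a Hamiltonian $H_{\rm eff}$ of the form (\ref{general}), plus a constant, whose linear coefficients and twisting tensor differ from those of $H_2$ by at most $C\eps^2$ and $C\eps^2/N$, respectively. For every normalized state $\Phi$ of $N$ atoms in the doublet and every $t$,
\begin{equation}
\left\|e^{-iHt}\Phi-e^{-iH_{\rm eff}t}\Phi\right\|\le C\eta\left[1+(\eta+N^{-1})\,\eps|t|\right].
\label{norm}
\end{equation}

(b) Let $F=0$, let $\Phi$ be the coherent state with $J_y=N/2$, and let the cutoff be sufficiently high. At a time independent of $N$ and $\eps$, the part of $e^{-iHt}\Phi$ outside the two-mode space has norm at least $c\eta-C(\eta^2+\eps)$.
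\end{theorem}

The proof is in Appendix~\ref{appC}. The LMG time scale is $1/\eps$, and on that scale the error is of order $\eta$. By part (b), no two-mode Hamiltonian can improve this order at large $N$. The condition $\eps\ll1$ of Ref.~\cite{OKD} is therefore sufficient for strong squeezing, but not for high fidelity of the many-body state.

The interaction energy, of order $\eps N=\eta\sqrt N$, is allowed to be much larger than the level spacing. Virtual excitations generate three-body interactions in this regime. The lattice symmetries reduce them to a small change of the twisting tensor, which is why $H_{\rm eff}$ remains quadratic.

Beyond the two-mode coefficients, the proofs of Theorems~\ref{thm1} and \ref{thm2}(a) use only these symmetries and Lemma~\ref{lem1} below. They therefore also apply to the modulated scheme of Ref.~\cite{OKD}, where the TACT condition is $\chi_1=2\chi_0/3$.

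\section{Conditions for the physical parameters}
\label{conditions}

The motion is one-dimensional if $\sigma_{R,z}\ll R/q$ and the lattice is shallow compared with the transverse level spacing. In addition, $\eps$ must be small. As in Ref.~\cite{OKD}, the squeezing time is then long compared with $mR^2/\hbar$. The practical difference is that no light near a molecular resonance acts during this time.

A small uniform $a_s$ can be set by a magnetic field near a zero crossing of the scattering length. This has been demonstrated for $^7$Li and $^{39}$K in their lowest hyperfine states \cite{Pollack,Fattori}, which have no inelastic two-body channel.

As an example, take $N=300$ atoms of $^7$Li with $R=5~\mu$m, $\sigma_{R,z}=0.5~\mu$m, and $a_s$ equal to one Bohr radius. Then $\hbar/2mR^2\approx180$~s$^{-1}$, $\eps\approx0.1$, and $\Gamma^{-1}\approx40$~ms. The mean density along the center line of the torus is $6\times10^{12}$~cm$^{-3}$. For $q=1$, the TACT lattice has a depth of about $h\times80$~Hz.

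These numbers only indicate scales, since we have not evaluated the constants in the theorems. The theorems assume a closed system, a pure initial state, and an exactly periodic lattice. Thermal atoms, residual losses, and trap roughness that couples the doublet states are not included.

\section{State preparation and detection}
\label{preparation}

With $a_s=0$, a condensate of winding number $q$ can be prepared by a Raman transfer \cite{Ramanathan}. The lattice is then raised slowly. Quasimomentum is conserved, and the next state with the same quasimomentum lies more than $9q^2-4q^2=5q^2$ higher, so the atoms follow into $\psi_+$. A weak Bragg pulse turns the spin to the $J_y$ axis. For $q=1/2$ there is a simpler route, since the required state is the ground state in the limit of small negative $u_y$.

Squeezing starts when $a_s$ is switched on. Theorem~\ref{thm1} includes the excitations caused by switching it on and off suddenly. For detection, a Bragg pulse turns the component of interest into $J_z$, the lattice is lowered, and the two circulating populations are counted as in Ref.~\cite{OKD}.

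\section{Conclusion}
\label{conclusion}

The depth of one static lattice controls the shape of the twisting tensor of a toroidal BEC. This gives TACT and the general LMG model without an optical Feshbach resonance. In the multimode gas, the squeezing parameter falls at the ideal rate to order $1/N+\eps^2$, and the state follows LMG dynamics with the sharp error $\eps\sqrt N$. It remains open whether shaped interaction pulses can reach Heisenberg scaling at $\eps\gg N^{-1/2}$, and whether the constants can be made independent of the cutoff.

\appendix

\section{Elimination of the outer modes}
\label{appA}

We combine a Schrieffer-Wolff transformation \cite{Bravyi} with weighted particle-number estimates of the kind used to derive mean-field dynamics \cite{Rodnianski,Pickl}. Single-particle energies $E_j$ are measured from the doublet. We write
\begin{equation}
H=H_0+\eps\mathcal V,\qquad H_0=\sum_jE_ja_j^\dag a_j ,
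\end{equation}
where $\eps\mathcal V$ contains the interaction and $F$. All outer modes have $E_j\ne0$.

\subsection{Absence of resonant collisions}

A lattice can make two-body collisions resonant \cite{Hilligsoe}. This does not happen for the doublet.

\begin{lemma}
\label{lem1}
If the Bloch phases of two outer modes satisfy $\kappa+\kappa'\equiv0\pmod\pi$, the sum of their energies is nonzero.
\end{lemma}

\emph{Proof.} The lowest band $E(\kappa)$ is even, is strictly increasing on $[0,\pi]$, and has $E(\pi/2)=0$. It is determined by $\mathcal D(E)=2\cos\kappa$. The Hill discriminant $\mathcal D$ is a real entire function of order $1/2$ with only real zeros, and $\mathcal D'\neq0$ inside the bands \cite{Magnus}.

By Laguerre's theorem, the zeros $z_j$ of $\mathcal D'$ are real and lie between those of $\mathcal D$. They therefore satisfy $z_j\ge E(\pi)$. The Hadamard product of $\mathcal D'$ gives $\mathcal D''/\mathcal D'=\sum_j(E-z_j)^{-1}<0$ inside the lowest band. There $\mathcal D'<0$, so $\mathcal D$ is decreasing and strictly convex, and so is its inverse. It follows that
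\begin{equation}
E(\kappa)+E(\pi-\kappa)>0\qquad\text{if }\cos\kappa\ne0 .
\end{equation}
If both modes are in the lowest band, their total energy is either this sum or $2E(\kappa)\neq0$. Otherwise it is at least $E(0)+E(\pi)>0$. \hfill$\square$

\subsection{Operator estimates}

Choose real eigenfunctions with definite parity under $\varphi\to d-\varphi$. This reflection maps $\psi_\pm$ to $\pm i\psi_\mp$. The doublet thus has an even mode $e=\sqrt{2\rho}\cos(\theta-\pi/4)\propto\psi_++i\psi_-$ and an odd mode $o$. Let $N_e,N_o$ be their populations, and let $M_e,M_o$ be the total populations of the even and odd outer modes. With $M=M_e+M_o$,
\begin{equation}
2J_y=N_e-N_o=N-M-2N_o .
\label{Jy}
\end{equation}

A \emph{term} of degree $k$ is $N^{1-k}$ times a normally ordered product of $k$ creation and $k$ annihilation operators. We call these $2k$ operators its \emph{legs}. A sum $\sum_Tc_TT$ of terms of degrees $k_T$ is \emph{regular} if, for every $p$, the sum $\sum_T|c_T|k_T^p$ is bounded uniformly in $N$ and $\eps$. Both $H_0$ and $\mathcal V$ are regular. Terms of degree greater than $N$ vanish and are dropped.

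A \emph{count} is a sum of some of the four populations plus a constant that is at least one. Select up to three distinct legs of a term $T$, and for each a count $x_i$ that includes the mode of that leg. We then say that $T$ has \emph{size} $B=N\prod_i(x_i/N)^{1/2}$. For any vector $f$, any count $x$, and any fixed product $w$ of powers of counts,
\begin{equation}
\|wTf\|\le C_k\|wBf\|,\qquad
|\av{f,[T,x^p]f}|\le C_k\av{f,Bx^{p-1}f},
\label{size}
\end{equation}
where $C_k$ grows at most polynomially with the degree $k$.

To see this, decompose $f$ into joint eigenspaces of the four populations. The term shifts each population by a fixed amount, at most $k$. Each selected leg contributes at most $(x_i+k)^{1/2}$ to its norm, and each other leg at most $N^{1/2}$. The shift changes any count by a factor of at most $1+k$, which gives the first bound. It changes $x^p$ by at most $C_kx^{p-1}$, and the second bound follows from $2\|f_1\|\|f_2\|\le\|f_1\|^2+\|f_2\|^2$ for each coupled pair of components. The bounds (\ref{size}) can be summed over the terms of a regular operator.

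We also need to control repeated commutators. Take terms of degrees $k\le N$ and $l\le3$. By Wick's theorem, their commutator has degree at most $k+2$, and its absolute coefficients sum to at most
\begin{equation}
2\sum_{j\ge1}\binom kj\binom lj j!\,N^{1-j}\le16k .
\end{equation}
Suppose that $X$ and $S/\eps$ are regular and of degree at most three. The $r$th summand of $e^SXe^{-S}=\sum_r{\rm ad}_S^rX/r!$ then has degree at most $2r+3$ and coefficient sum at most $C(C\eps)^r$. For small $\eps$, the tail of the series starting at order $r$ is therefore $\eps^r$ times a regular operator.

\subsection{Transformed Hamiltonian}

Call a term \emph{removable} if it has exactly one outer leg, or exactly two outer legs that are both creation or both annihilation operators. Write $X^{\rm r}$ for the removable part of $X$.

Suppose that $X$ is Hermitian and invariant under translation by $2d$. This translation acts as $-1$ on the doublet. A pair of outer atoms created or annihilated by $X^{\rm r}$ therefore has $\kappa+\kappa'\equiv0\pmod\pi$. By Lemma~\ref{lem1}, every term of $X^{\rm r}$ changes $H_0$ by a nonzero amount, taken from a fixed finite set. Dividing each term by this amount gives an anti-Hermitian solution $S$ of $[H_0,S]=X^{\rm r}$, which inherits the symmetries common to $X$ and $H_0$.

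In this way define $S=\eps S_1+\eps^2S_2$ by
\begin{equation}
[H_0,S_1]=\mathcal V^{\rm r},\qquad [H_0,S_2]=Y^{\rm r},\qquad Y=[S_1,\mathcal V-\tfrac12\mathcal V^{\rm r}].
\end{equation}
Every term of $S$ has an outer leg and degree at most three. Expanding in $\eps$ gives
\begin{equation}
e^SHe^{-S}=H_0+\eps Z,\qquad Z=Z_1+\eps Z_2+\eps^2Z_3 ,
\label{normal}
\end{equation}
where $Z_1=\mathcal V-\mathcal V^{\rm r}$, $Z_2=Y-Y^{\rm r}$, and $Z_3$ are regular and Hermitian. They have the following properties.

\begin{enumerate}
\item[(i)] $Z_1$ has degree at most two. Each of its terms with an outer leg has both an outer creation leg and an outer annihilation leg. The terms without outer legs give $H_2/\eps$ plus a function of $M$.
\item[(ii)] $Z_2$ has degree at most three. Each of its terms with an outer leg has at least two outer legs, and at least three if it changes $M$.
\item[(iii)] Up to a function of $M$, the terms of $Z_2$ of degree three without outer legs sum to $(N-M-2)N^{-2}\sum_kc_kJ_k^2$. If $F=0$, those of lower degree sum in the same sense to $N^{-1}\sum_kc_k'J_k^2$. The coefficients $c_k,c_k'$ are bounded.
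\end{enumerate}

Properties (i) and (ii) hold by construction. For (iii), note that terms of degree three arise only from two interaction vertices, so they do not depend on $F$. At $F=0$ the construction is invariant under translation by $d$, under $\varphi\to-\varphi$, and under complex conjugation. These operations map $(J_x,J_y,J_z)$ to
\begin{equation}
(-J_x,-J_y,J_z),\qquad(J_x,-J_y,-J_z),\qquad(J_x,J_y,-J_z).
\end{equation}
A Hermitian operator on three atoms in the doublet is a real symmetrized polynomial of degree at most three in the $J_k$. If it is invariant, it is even in each $J_k$, and so is a combination of $1$ and the $J_k^2$. It is then the restriction of a two-body operator $X$. The three-body operator with the same restriction is $(N_e+N_o-2)X$, which proves the first statement. The same symmetry argument for two atoms proves the second.

\section{Squeezing parameter}
\label{appB}

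Here we prove Theorem~\ref{thm1}. Put $\mu^2=N^{-1}+\eps^2$ and $\tau=\Gamma t/2$. By choosing $c$ small, we may assume that $\mu$ is small and $0\le\tau\le\ln(1/\mu)$. In particular, $\mu e^\tau\le1$ and $\mu^{1/2}\tau\le C$.

Let $\Psi$ be the physical state and $\psi=e^S\Psi$. We use property (iii) and eliminate $J_y^2$ by means of $\mathbf J^2$, which is a function of $M$. Equation (\ref{normal}) becomes
\begin{equation}
i\frac{d\psi}{d\tau}=(G+K+D)\psi,\qquad
K=\frac{\alpha J_x^2-\beta J_z^2}{N},\qquad
D=D_1+\eps D_2+\eps^2D_3 .
\end{equation}
Here $\alpha,\beta=1+O(\eps)$ are numbers. The operator $G$ is a multiple of $H_0$ plus a function of $M$, so it commutes with the $J_k$ and with all four populations.

The $D_j$ are regular and Hermitian. All terms of $D_1$ and $D_2$ have outer legs, restricted as in (i) and (ii), respectively. The contribution proportional to $MJ_k^2/N^2$ from (iii) is included in $D_2$. By parity, every term of $K$, $D$, and $S$ has an even number of odd legs.

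We use the counts
\begin{equation}
\nu=M+N\mu^2,\qquad n=N_o+M_o+2,\qquad \ell=M_o+1
\end{equation}
for outer, odd, and odd outer legs. Note that $\eps^2\le\nu/N\le2$. For a positive function $X$ of the populations, write $X\prec y$ if $\av{\psi,X^p\psi}\le C_py^p$ for all $p\ge1$. By H\"older's inequality, such bounds can be multiplied.

Terms of $S$ have size $\eps(N\nu)^{1/2}\le\nu$. Those that change $n$ have two odd legs and size $\eps n$. Applying Eq.~(\ref{size}) and Gronwall's inequality to the flow $e^{sS}$, $|s|\le1$, we find that $e^{\pm S}$ changes each moment of $\nu$ and $n$ by at most a constant factor. At $\tau=0$ we therefore have $\nu\prec N\mu^2$ and $\ell\le n\prec1$.

\subsection{Population of the outer modes}

Terms of $D_1$ and $D_2$ that change $M$ have at least three outer legs, and hence size $\nu(\nu/N)^{1/2}$. Those of $\eps^2D_3$ have size $\eps^2(N\nu)^{1/2}$, which is no larger.

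Put $\Lambda=N\mu$ and $w=\min(\nu,\Lambda)^p$. A transition changes $w$ only if its initial or final value of $\nu$ is below $\Lambda$. The argument for Eq.~(\ref{size}) then gives
\begin{equation}
\frac{d\av w}{d\tau}\le C_p(\Lambda/N)^{1/2}\av w=C_p\mu^{1/2}\av w .
\end{equation}
Thus $\min(\nu,\Lambda)\prec N\mu^2$. Since $N\mu^2\le\nu\le2N$, we also have $\nu\le2\min(\nu,\Lambda)^2/(N\mu^2)$, and so
\begin{equation}
\nu\prec N\mu^2 .
\label{nu}
\end{equation}

\subsection{Population of the odd modes}

For a suitable phase of $a_o$,
\begin{equation}
K_0\equiv\frac{J_x^2-J_z^2}{N}=\frac{a_o^{\dag2}a_e^2+a_e^{\dag2}a_o^2}{2N}.
\end{equation}
The two matrix elements of $K_0$ leaving a state with populations $N_e,N_o$ are each at most $n(N_e+2)/2N$. Treating each coupled pair of components as before gives the operator inequality
\begin{equation}
i[K_0,n^p]\le\frac{n(N_e+2)}{2N}\left[(n+2)^p-(n-2)^p\right].
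\end{equation}

In a term of $D_1$ that changes $n$, either both creation legs are odd and both annihilation legs even, or the reverse. By (i), one of the even legs is outer, so the size is $n(\nu/N)^{1/2}$. Terms of $K-K_0+\eps D_2+\eps^2D_3$ that change $n$ have size $\eps n\le n(\nu/N)^{1/2}$. For integers $p\ge1$ it follows that
\begin{equation}
i[K+D,n^p]\le\left[2p\,\frac{N_e+2}{N}+C_p\Big(\frac{\nu}{N}\Big)^{1/2}\right]n^p+C_p'n^{p-2},
\qquad C_1'=C_2'=0 .
\label{ngrowth}
\end{equation}

Using only $\nu/N\le2$, we first get the rough bound $\av{n^p}\le C\mu^{-C_p}$. To improve it, note that for every $r\ge1$,
\begin{equation}
(\nu/N)^{1/2}\le\mu^{1/2}\left[1+(\nu/\Lambda)^r\right].
\label{split}
\end{equation}
Equation (\ref{nu}) gives $\nu/\Lambda\prec\mu$. The rough bound and the Cauchy-Schwarz inequality therefore give
\begin{equation}
\av{n^p(\nu/\Lambda)^r}\le C
\label{tail}
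\end{equation}
once $r$ is large enough for the given $p$. Inserting this in Eq.~(\ref{ngrowth}),
\begin{equation}
\frac{d\av{n^p}}{d\tau}\le(2p+C\mu^{1/2})\av{n^p}+C_p'\av{n^{p-2}}+C .
\end{equation}
Gronwall's inequality and induction on $p$ yield
\begin{equation}
n\prec e^{2\tau}.
\label{n}
\end{equation}

Next consider $\ell$, which commutes with $K$. A term of $D_1$ that changes $\ell$ has an odd outer leg and, by parity, a second odd leg. If it has no even outer leg, then (i) forces it to have at least three odd outer legs. In both cases its size is $(\ell n\nu/N)^{1/2}$. Terms of $\eps D_2+\eps^2D_3$ that change $\ell$ have size $\eps(\ell n)^{1/2}$, which is no larger.

Equations (\ref{size}), (\ref{nu}), and (\ref{n}), H\"older's inequality, and $\ell\ge1$ now give
\begin{equation}
\frac{d\av{\ell^p}}{d\tau}\le C\av{\ell^{p-1/2}(n\nu/N)^{1/2}}\le C\mu e^\tau\av{\ell^p}.
\end{equation}
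The integral of $\mu e^\tau$ over the time interval is at most one, so
\begin{equation}
\ell\prec1 .
\label{ell}
\end{equation}

\subsection{The squeezed component}

Define
\begin{equation}
J_s=\frac{\sqrt\alpha\,J_x-\sqrt\beta\,J_z}{\sqrt{\alpha+\beta}},\qquad \lambda=\sqrt{\alpha\beta}=1+O(\eps).
\end{equation}
The spin commutation relations give exactly $i[K,J_s]=-\lambda(J_sJ_y+J_yJ_s)/N$. The vector $f=N^{-1/2}J_s\psi$ therefore obeys
\begin{equation}
\frac{df}{d\tau}=-i(G+K+D)f-\frac{2\lambda}{N}J_yf+g,\qquad
g=N^{-1/2}\Big(i[D,J_s]-\frac{\lambda}{N}[J_s,J_y]\Big)\psi .
\label{f}
\end{equation}

A commutator with $J_s$ exchanges $e$ and $o$ on one leg and leaves the outer legs unchanged. Every term of $[D,J_s]$ thus has an odd leg. Those coming from $D_1$ and $D_2$ also have at least two outer legs. If an outer leg is odd, the size is $(\ell\nu)^{1/2}$. Otherwise there is an additional $o$ leg, and the size is $(n/N)^{1/2}\nu$.

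The terms from $\eps^2D_3$ have size $\eps^2(Nn)^{1/2}$, and $[J_s,J_y]/N$ has size $(n/N)^{1/2}$. Both are at most $(n/N)^{1/2}\nu$. All these sizes are therefore bounded by $N^{1/2}B_s$, where by Eqs.~(\ref{nu}), (\ref{n}), and (\ref{ell}),
\begin{equation}
B_s=(\ell\nu/N)^{1/2}+n^{1/2}\nu/N\prec\mu+\mu^2e^\tau\le2\mu .
\label{Bs}
\end{equation}
Consequently,
\begin{equation}
\|g\|\le C\mu,\qquad\|ng\|\le C\mu e^{2\tau}.
\end{equation}

We first bound $y=\|nf\|$. From Eq.~(\ref{f}),
\begin{equation}
\frac{dy^2}{d\tau}=\av{f,i[K+D,n^2]f}-\frac{4\lambda}{N}\av{f,n^2J_yf}+2\,{\rm Re}\av{nf,ng}.
\end{equation}
Use Eq.~(\ref{ngrowth}) with $p=2$, together with Eq.~(\ref{Jy}). The leading coefficients of $n^2$ combine to
\begin{equation}
\frac{4(N_e+2)}{N}-\frac{2(N_e-N_o)}{N}=\frac{2(N_e+N_o)+8}{N}\le2+\frac8N .
\end{equation}
This holds on the whole Bloch sphere, so no Gaussian approximation is involved. The rest of the coefficient is at most $C(\nu/N)^{1/2}$, to which we apply Eq.~(\ref{split}). Since $J_s$ has size $(Nn)^{1/2}$, Eq.~(\ref{tail}) gives
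\begin{equation}
\av{f,n^2(\nu/\Lambda)^rf}\le C\av{\psi,n^3(\nu/\Lambda)^r\psi}\le C .
\end{equation}
Altogether,
\begin{equation}
\frac{dy^2}{d\tau}\le(2+C\mu^{1/2})y^2+C+C\mu e^{2\tau}y .
\end{equation}
Initially $y\le C$. Gronwall's inequality for $(1+y^2)^{1/2}$ gives $y\le C(e^\tau+\mu e^{2\tau})\le Ce^\tau$.

We can now bound $f$ itself. We have $\|\nu f\|\le C\|n^{1/2}\nu\psi\|\le CN\mu^2e^\tau$, so Eqs.~(\ref{f}) and (\ref{Jy}) imply
\begin{equation}
\frac{d\|f\|}{d\tau}\le-\lambda\|f\|+\frac{\lambda}{N}\left(\|\nu f\|+2\|nf\|\right)+\|g\|\le-\lambda\|f\|+C\mu .
\end{equation}
Since $|\lambda-1|\tau\le C$ and $\mu\le e^{-\tau}$, it follows that $\|f\|\le Ce^{-\tau}$.

\subsection{Return to the physical state}

We have $e^SJ_se^{-S}=J_s+\eps[S_1,J_s]+\eps^2X$, where $X$ is regular and each of its terms has an odd leg. A term of $\eps[S_1,J_s]$ has either an odd outer leg, giving size $\eps(N\ell)^{1/2}$, or an $o$ leg and an outer leg, giving size $\eps(n\nu)^{1/2}$. These sizes, and the size $\eps^2(Nn)^{1/2}$ of the terms of $\eps^2X$, are at most $N^{1/2}B_s$. Hence
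\begin{equation}
\|J_s\Psi\|\le N^{1/2}(\|f\|+C\mu)\le CN^{1/2}e^{-\tau}.
\label{variance}
\end{equation}

Parity gives $\av{J_x}=\av{J_z}=0$ in the state $\Psi$. The bounds (\ref{nu}) and (\ref{n}) also hold in $\Psi$, so
\begin{equation}
\av{J_y}\ge N/2-C(N\mu^2+e^{2\tau}).
\end{equation}
On the time interval of the theorem, $\mu^2\le c$ and $e^{2\tau}\le c/\mu^2\le cN$. For small $c$ we thus have $\av{J_y}\ge N/4$, and Eq.~(\ref{variance}) gives $\xi^2\le Ce^{-2\tau}$.

Finally, every transverse spin variance is at most $CN\av n\le CNe^{2\tau}$. The product of two orthogonal transverse variances is at least $\av{J_y}^2/4$, so $\xi^2\ge C^{-1}e^{-2\tau}$. This proves Theorem~\ref{thm1}. \hfill$\square$

\section{Error of the LMG dynamics}
\label{appC}

\emph{Proof of Theorem~\ref{thm2}(a).} Let $\Pi$ project onto $M=0$, and put
\begin{equation}
H_{\rm eff}=\Pi(\eps Z_1+\eps^2Z_2)\Pi .
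\end{equation}
On this space, a regular operator of degree at most two equals a constant plus a polynomial in the $J_k$ with $O(1)$ linear and $O(1/N)$ quadratic coefficients. By (iii), the same is true of the part of $Z_2$ of degree three. Together with (i), this shows that $H_{\rm eff}$ has the stated form and coefficients.

Let $\Phi=\Pi\Phi$ be normalized. By (i), $Z_1\Phi$ has no outer atoms. By (ii), the terms of $Z_2$ that create outer atoms from $\Phi$ have three outer legs, so they give a vector of norm at most $CN^{-1/2}$. Also $\|Z_3\|\le CN$. Therefore
\begin{equation}
\|(e^SHe^{-S}-H_{\rm eff})\Phi\|\le C(\eps^2N^{-1/2}+\eps^3N)=C\eps\eta(N^{-1}+\eta).
\end{equation}
Every term of $S$ has an outer leg, so $\|(e^{\pm S}-1)\Phi\|\le\|S\Phi\|\le C\eta$. Both estimates hold for every vector along the trajectory $e^{-iH_{\rm eff}t}\Phi$. Duhamel's formula then gives Eq.~(\ref{norm}).

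\emph{Proof of Theorem~\ref{thm2}(b).} Now all atoms of $\Phi$ are in the mode $e$. Consider the space of vectors with at most two atoms outside $e$. It is invariant under $H_0$ and contains $\Phi$ and $S_1\Phi$.

On this space, $\|(Z-z)v\|\le C\|v\|$ for a suitable real number $z$. Indeed, terms with only $e$ legs are constant there up to $O(1)$, and terms with at least two other legs are $O(1)$. A term with exactly one other leg is removable, since parity excludes a single $o$ leg. Such terms occur only in $\eps^2Z_3$ and contribute $O(\eps^2\sqrt N)$.

On these vectors, the evolution generated by Eq.~(\ref{normal}) thus equals $e^{-i\eps zt}e^{-iH_0t}$ up to an error $C\eps|t|$. Expanding the two factors $e^{\pm S}$, and using $\|S^2\Phi\|+\eps\|Se^{-iH_0t}S_1\Phi\|+\eps^2\|S_2\Phi\|\le C\eta^2$, we get
\begin{equation}
e^{i\eps zt}e^{-iHt}\Phi=\Phi+\eps\left(e^{-iH_0t}-1\right)S_1\Phi+O(\eta^2+\eps|t|).
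\label{leak}
\end{equation}

The function $e$ is continuous, has zeros, and is not identically zero, so $e^3$ is not a multiple of $e$. Since $e^3$ is even, it has a nonzero overlap $v_j$ with some outer mode $j$. We take the cutoff above this mode. The amplitude in $S_1\Phi$ for one atom in $j$ and all others in $e$ is $(N-1)N^{-1/2}v_j/E_j$. At $t=\pi/|E_j|$, the corresponding amplitude in Eq.~(\ref{leak}) has modulus at least $2|v_j/E_j|\eta-C(\eta^2+\eps)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{Wineland} D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A \textbf{50}, 67 (1994).
\bibitem{Lipkin} H. J. Lipkin, N. Meshkov, and A. J. Glick, Nucl. Phys. \textbf{62}, 188 (1965).
\bibitem{Tensor} T. Opatrn\'y, Phys. Rev. A \textbf{91}, 053826 (2015); arXiv:1408.3265.
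\bibitem{OKD} T. Opatrn\'y, M. Kol\'a\v r, and K. K. Das, Phys. Rev. A \textbf{91}, 053612 (2015); arXiv:1409.6089.
\bibitem{Kolar} M. Kol\'a\v r, T. Opatrn\'y, and K. K. Das, arXiv:1511.02320.
\bibitem{Miller} C. Miller \emph{et al.}, Nature \textbf{633}, 332 (2024).
\bibitem{Luo} C. Luo \emph{et al.}, Nat. Phys. \textbf{21}, 916 (2025).
\bibitem{Liu2011} Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. \textbf{107}, 013601 (2011).
\bibitem{Kajtoch} D. Kajtoch and E. Witkowska, Phys. Rev. A \textbf{93}, 023627 (2016).
\bibitem{Kazemiseresht} N. Kazemiseresht, J. Grabarczyk, and E. Witkowska, arXiv:2612.14946.
\bibitem{Yu} Q. Yu, Y. Li, C. Zhai, S. Tang, and W. Lu, arXiv:2610.15774.
\bibitem{Sinatra} A. Sinatra, E. Witkowska, J.-C. Dornstetter, Y. Li, and Y. Castin, Phys. Rev. Lett. \textbf{107}, 060404 (2011).
\bibitem{Johnsson} M. T. Johnsson, G. R. Dennis, and J. J. Hope, arXiv:1307.6631.
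\bibitem{Liu2022} J. Liu, T. Bartlett, J. Hope, and S. Haine, arXiv:2202.01349.
\bibitem{Olgiati} A. Olgiati, N. Rougerie, and D. Spehner, arXiv:2101.08690.
\bibitem{Zhu} Q. Zhu, Q. Zhang, and B. Wu, arXiv:1404.6346.
\bibitem{Shchesnovich} V. S. Shchesnovich and V. V. Konotop, Phys. Rev. A \textbf{75}, 063628 (2007); Phys. Rev. Lett. \textbf{102}, 055702 (2009).
\bibitem{Nunnenkamp} A. Nunnenkamp, A. M. Rey, and K. Burnett, Phys. Rev. A \textbf{77}, 023622 (2008).
\bibitem{Milne} W. E. Milne, Phys. Rev. \textbf{35}, 863 (1930).
\bibitem{Casperson} L. W. Casperson, Phys. Rev. A \textbf{30}, 2749 (1984); A. Ibrahim, D. W. L. Sprung, and G. V. Morozov, J. Opt. Soc. Am. B \textbf{35}, 1223 (2018).
\bibitem{Ribeiro} P. Ribeiro, J. Vidal, and R. Mosseri, Phys. Rev. Lett. \textbf{99}, 050402 (2007).
\bibitem{Pollack} S. E. Pollack \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 090402 (2009).
\bibitem{Fattori} M. Fattori \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 080405 (2008).
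\bibitem{Ramanathan} A. Ramanathan \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 130401 (2011).
\bibitem{Bravyi} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) \textbf{326}, 2793 (2011).
\bibitem{Rodnianski} I. Rodnianski and B. Schlein, Commun. Math. Phys. \textbf{291}, 31 (2009).
\bibitem{Pickl} P. Pickl, Lett. Math. Phys. \textbf{97}, 151 (2011).
\bibitem{Hilligsoe} K. M. Hilligs\o e and K. M\o lmer, Phys. Rev. A \textbf{71}, 041602(R) (2005).
\bibitem{Magnus} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\end{thebibliography}

\end{document}
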